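# Decoding probabilistic syndrome measurement without a clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** When stabiliser measurements succeed only with probability $s$, each check of the toric code reports at its own random times. Doriguello found numerically that a threshold survives in the continuous limit $s\to0$, using decoders that know the time of every outcome. We prove that a threshold survives even when all timing information is discarded, so that failed measurements are deleted rather than flagged. Our polynomial-time decoder realigns neighbouring checks from the errors they share. At small error rate $p$ it fails with probability at most $L^2T\,p^{(1/4-\gamma)L}$ on an $L\times L$ lattice stored for time $T$, for any small $\gamma>0$ and uniformly in $s$. The exponent $1/4$ is optimal for every $s<1$. With time stamps, we prove that the original decoder has a threshold of at least $0.24\%$ and the optimal exponent $1/2$. Losing the clock therefore halves the effective distance.

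## I. Introduction

The toric code [1] protects quantum information through repeated parity checks, and its threshold theorem [2] assumes that these arrive in complete rounds. This assumption fails when checks rely on probabilistic entanglement generation or on lossy detectors.

Doriguello [3] studied a model in which each attempted check succeeds with probability $s$. He marked the failed attempts as erasures, contracted them following Stace and Barrett [4], and applied minimum-weight matching. Simulations with $L\le14$ gave a threshold of $1.69\%$ as $s\to0$, against $2.93\%$ at $s=1$ [5]. Accounting for degeneracy raised this only to $1.70\%$.

That result is numerical, and every decoder in [3] needs the time of each outcome. Here we prove the survival of the threshold and remove the need for times. The decoder receives from each check only the list of its outcomes, in order. The erasure channel on the syndrome thus becomes a deletion channel, whose deletion probability may be arbitrarily close to one. We show that a threshold still exists, and we determine the optimal low-noise exponent both with and without time stamps.

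Recent work on near-optimal decoding [6] starts from a known space-time syndrome graph, and work on probabilistic extraction [7] optimises its timing. Thresholds under continuous-time updates are known for local active schemes [8, 9]. There, neighbouring sites act on one another's current state, so separately recorded histories never have to be aligned. We know of no earlier threshold for syndrome records without times. Our proof uses the cycle-counting argument of Dennis *et al.* [2]. Synchronising by coincidences is familiar from photon-pair experiments [10], and local alignment tests are used in trace reconstruction [11].

We do not raise the numerical value $1.69\%$. Our certified bound with time stamps is lower, and the threshold that our proof gives without them is very small and has not been evaluated. The gains are a proof, a much weaker hypothesis and sharp exponents.

Sec. II defines the model and Sec. III the decoder. Sec. IV states the results and proves the lower bounds, and Sec. V concludes. The appendices prove the upper bounds.

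## II. Asynchronism without time stamps

### A. The toric code

Qubits sit on the edges of an $L\times L$ periodic square lattice, $L\ge3$, with a check $X_v$ at each vertex. We treat phase flips, since bit flips are symmetric. Sets of edges are added modulo 2. A decoder outputs a set of qubits, and succeeds if this set plus the accumulated flips is a homologically trivial cycle.

### B. Stamped and unstamped records

We use the noise model of [3]. Each qubit flips at the points of a Poisson process of rate
$$\lambda=-\tfrac12\ln(1-2p).$$
It therefore suffers a net flip in time $\omega$ with probability $\bar p(\omega)=\frac12(1-e^{-2\lambda\omega})$, and $\bar p(1)=p$.

For $s>0$, each check is attempted at times $s,2s,\dots$ and succeeds with probability $s$. For $s=0$, its successes form a Poisson process of rate 1. Each outcome is wrong with probability $p$. All these events are independent. The syndrome is trivial at time 0, and a perfect measurement ends the experiment at time $T\ge1$, a multiple of $s$ when $s>0$.

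The *stamped record* lists all outcomes with their times. The *unstamped record* gives, for each check, only the binary word of its outcomes.

An outcome's position in its word is a poor substitute for its time. For $s<1$, the counters of two neighbouring checks drift apart by order $\sqrt{(1-s)T}$, which eventually exceeds the spacing $1/p$ between errors.

### C. Constructing the decoding problem

With time stamps one can build the contracted syndrome graph of [3]. Its vertices are the intervals between consecutive outcomes of a check. Intervals of neighbouring checks that overlap for a time $\omega$ are joined by an edge of error probability $p_e=\bar p(\omega)$. Consecutive intervals of one check are joined by an edge with $p_e=p$. The Contracted Graph (CG) decoder finds a minimum-weight edge set with the observed boundary, using weights $\ln[(1-p_e)/p_e]$.

Without time stamps we must infer a graph from the data. In both graphs, each vertex belongs to a check. An edge between neighbouring checks is called *horizontal* and projects to their common qubit, while all other edges project to zero. The following observation [2] applies to both.

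**Lemma 1.** *Let an edge set $E$ have the observed boundary and project to the accumulated flips. If minimum-weight decoding fails, then some simple cycle $\Gamma$ visits at least $L$ checks and has weight $w(\Gamma\cap E)\ge w(\Gamma)/2$.*

*Proof.* Let $E'$ be the decoder's edge set. Split $E+E'$ into edge-disjoint simple cycles. One of them, $\Gamma$, projects to a nontrivial cycle and so visits at least $L$ checks. Minimality gives $w(E'+\Gamma)\ge w(E')$, that is, $w(\Gamma\cap E)\ge w(\Gamma\setminus E)$. ∎

## III. Decoding

### A. Choice of scales

Two neighbouring checks see a common flip about once per time $1/p$. During that time their counters drift by about $p^{-1/2}$, so we aim for a slightly coarser resolution. Fix $\gamma\in(0,1/10]$ and set
$$\tau=\lceil p^{-1/2-\gamma}\rceil,\qquad M=\lceil p^{-1/2}\rceil,\qquad \rho=\lambda\tau,\qquad m=\rho M .$$
As $p\to0$,
$$\rho\asymp p^{1/2-\gamma},\qquad m\asymp \tau/M\asymp p^{-\gamma}.\tag{1}$$
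A block of $\tau$ outcomes rarely contains a flip. A window of $M$ blocks contains many, and the drift across it is typically far less than one block.

### B. The anchored decoder

**Step 1: form blocks.** For each check $v$, keep every $\tau$th noisy outcome and the final perfect one. Call these $z_v(1),\dots,z_v(n_v)$, and put $z_v(0)=0$. *Block* $(v,i)$ carries the bit $d_v(i)=z_v(i)+z_v(i-1)$.

**Step 2: align neighbours.** For each qubit $uv$, with its ends in a fixed order, consider pairs $(i,j)$ with $0\le i\le n_u-M$ and $0\le j\le n_v-M$. Such a pair is a *lock* if at least $m/50$ values $k\in\{1,\dots,M\}$ satisfy
$$d_u(i+k)=d_v(j+k')=1\quad\text{for some }k'\in\{1,\dots,M\}\text{ with }|k-k'|\le2 .$$
Find a longest sequence of locks in which both coordinates increase by at least $M$ at every step. Its members, preceded by $(0,0)$, are the *anchors* of the qubit.

**Step 3: build the graph.** The vertices are the blocks, together with one *hub* for each successive group of $M$ blocks of a check. The last group may be shorter. There are three kinds of edge.

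- Vertical edges of weight 1 join $(v,i)$ to $(v,i+1)$.
- Horizontal edges of weight 1 join $(u,i')$ to $(v,j')$ whenever some anchor $(i,j)$ of $uv$ satisfies $0<i'-i\le9M$ and $|(j'-j)-(i'-i)|\le6$.
- Hub edges of weight 4 join each hub to its blocks and to the next hub of the same check.

**Step 4: match.** Find a minimum-weight edge set whose boundary is the set of blocks with $d=1$. Output its projection.

Step 2 is a dynamic program and Step 4 reduces to perfect matching [12], so the running time is polynomial in the length of the record. The decoder needs neither $s$ nor $T$.

Misaligned stretches do occur in a large system, and the hubs limit their damage. All flips in such a stretch can be routed through a few hubs, and a simple cycle passes through each hub at most once.

## IV. Results

### A. Threshold without time stamps

**Theorem 1.** *For each $\gamma\in(0,1/10]$ there is $p_0>0$ such that, for all $p\le p_0$, $s\in[0,1]$, $L\ge3$ and $T\ge1$, the anchored decoder acting on the unstamped record satisfies*
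$$P_{\rm fail}\le L^2T\,p^{(1/4-\gamma)L}.$$

The proof is in Appendix A. The theorem gives a threshold that is uniform in $s$ and holds for storage times exponential in $L$.

### B. Threshold with time stamps

**Theorem 2.** *Let $\kappa=\sqrt{409\lambda}<1$. For all $s\in[0,1]$, the CG decoder satisfies*
$$P_{\rm fail}\le L^2(T+2)\,\frac{\kappa^{L-1}}{1-\kappa}.$$
*In particular, its threshold is at least $0.24\%$.*

The proof is in Appendix B.

### C. The entropic cost of losing the clock

**Theorem 3.** *Let $L\ge4$ be even. For each $s<1$ there are $c,p_1>0$ such that, if $p\le p_1$ and $T\ge3/p$, every decoder of the unstamped record has $P_{\rm fail}\ge(c\,p^{1/4})^L$. For every $s$ and $p\le1/4$, every decoder of the stamped record has $P_{\rm fail}\ge(c'p^{1/2})^L$, with an absolute constant $c'>0$.*

*Proof.* Fix a row of $L$ checks and label the qubits between them alternately even and odd. Let $D=1/p$, rounded down to a multiple of $s$ if $s>0$.

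Let $A$ be the event that each even qubit flips exactly once during $(D,D+\sqrt D]$, and that no other flip touches the row during $(0,2D]$. Define $B$ in the same way with the odd qubits. Since $3L$ qubits touch the row,
$$\Pr(A)=\Pr(B)=(\lambda\sqrt D)^{L/2}e^{-6L\lambda D}\ge(c_1p^{1/4})^L .$$

Under either event, the true value of each check $v$ in the row changes exactly once in $(0,2D]$. Let $a_v$ and $b_v$ count its outcomes in this window before and after the change. Given the flip times, these counts are independent binomial or Poisson variables. Their means are $D+O(\sqrt D)$ and their variances are $(1-s)D(1+o(1))$.

By the local central limit theorem, each pair $(a,b)$ with $|a-D|,|b-D|\le\sqrt D$ has probability at least $c_2(s)/D$, whatever the flip times. The laws of $(a_v,b_v)_v$ under $A$ and under $B$ therefore dominate a common measure of mass $c_3(s)^L$.

Let $Y$ collect all other flips, all other measurement times and the measurement errors, with the latter indexed by position in each word. Then $Y$ is independent of $A$, $B$ and the counts. The unstamped record is the same function of the counts and $Y$ under both events, but the accumulated flips differ by a nontrivial loop. Any decoder is wrong in at least one of the two cases, so $P_{\rm fail}\ge c_3^L\Pr(A)$.

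For the stamped record, use the window $(0,1/2)$. Each check in the row has no outcome there with probability at least $1/2$. In that case, one flip on each even qubit and one flip on each odd qubit give identical records. Each pattern has probability $(\lambda/2)^{L/2}e^{-\lambda L/2}$. ∎

Take $T=2L$ as in [3], let $L\to\infty$ through even values, and then let $p\to0$. Theorems 1–3 give the optimal failure probability as
$$P_{\rm fail}^{\rm opt}=\begin{cases}p^{(1/2+o(1))L}&\text{with time stamps, for every }s,\\[2pt] p^{(1/4+o(1))L}&\text{without them, for every }s<1.\end{cases}$$

The difference is entropic. Without a clock, a flip has about $p^{-1/2}$ indistinguishable positions in time. This entropy cancels half of its weight $\ln(1/p)$. Degeneracy had little effect on the stamped threshold in [3], but here it enters at leading order.

## V. Conclusions

The toric code keeps a threshold under probabilistic and continuous syndrome extraction, even when the decoder never learns which attempts succeeded. The errors themselves provide enough synchronisation. At low noise the price is exactly half of the effective distance, and the anchored decoder approaches this optimum in polynomial time.

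The numerical value of the unstamped threshold remains open. It would also be useful to know how the exponent moves from $1/4$ to $1/2$ when occasional synchronisation signals are supplied.

## Appendix A: Proof of Theorem 1

Throughout, $p$ is sufficiently small in terms of $\gamma$. The constants $c,C>0$ may change from line to line and do not depend on $p,s,L,T$. Put $\delta=m^{-1/2}$. By Eq. (1), $\delta\ln(1/p)\to0$ and $m\delta/\ln(1/p)\to\infty$.

Measure time in units of $\tau$ and let $H=T/\tau$. For the analysis, continue the random attempts beyond $H$. Let $h_v(i)$ be the time of the $(i\tau)$th success of $v$, with $h_v(0)=0$. Block $(v,i)$ occupies $(h_v(i-1),h_v(i)]\cap(0,H]$.

We call the success times the *clocks*. A *fault* is a flip or a wrong kept outcome. It *touches* the two blocks whose bits it toggles. Given the clocks, the faults are independent.

### 1. Irregularities are sparse

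Let $I_r=(4Mr,4M(r+1)]$ for $r\ge0$, with time 0 assigned to $I_0$. A *cell* is a pair $(v,r)$. Two cells are adjacent if their checks are equal or neighbouring and their indices differ by at most 1.

The cell $(v,r)$ is *regular* if every subinterval $(t,t']$ of $I_r$ contains $\tau(t'-t)\pm\tau/100$ successes of $v$. Across $k$ consecutive regular cells we then have
$$|h_v(i')-h_v(i)-(i'-i)|\le k/100.\tag{A1}$$

Set $\beta=0$ for a regular cell. For an irregular cell with $N$ successes, set $\beta=\max(1,\lceil N/(8M\tau)\rceil)$. Every cell then contains at most $CM(1+\beta)$ of the times $h_v(i)$.

The variables $\beta$ are independent across cells. The successes in a cell have independent increments and variance at most $4M\tau+1$. Bernstein's maximal inequality bounds the probability of irregularity by $2e^{-c\tau/M}$, and bounds $\Pr(\beta\ge b)$ by $e^{-cM\tau b}$ for $b\ge2$. Hence
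$$\Pr(\beta\ge b)\le e^{-cmb}\qquad(b\ge1).\tag{A2}$$

A cell $(v,r)$ is *calm* if $(v,r')$ is regular whenever $|r'-r|\le3$. For a set $S$ of cells, let $R(S)$ be the sum of $1+\beta$ over its cells that are not calm.

The *ends* of an anchor $(i,j)$ of $uv$ are the cell of $u$ containing $h_u(i)$ and the cell of $v$ containing $h_v(j)$. The anchor is *true* if $|h_u(i)-h_v(j)|\le5$, and *false* otherwise. It is *reliable* if it is true and both ends are calm. The locks of one qubit chosen in Step 2 are $M$ apart, so each cell is an end of at most $C(1+\beta)$ anchors.

Finally, suppose that $I_r\subset[0,H]$ and that $(u,r)$ and $(v,r)$ are regular. The *central pair* $(i,j)$ consists of the first indices with $h_u(i),h_v(j)\ge4Mr+3M/2$. These two times differ by at most $1.01$. Call $(uv,r)$ *silent* if its central pair is not a lock.

**Lemma 2.** *Except with probability $L^2Tp^L$, the following holds for every connected set $S$ of $K\ge L$ cells that meets the time interval $[0,H]$.*

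*(a) $R(S)\le\delta K$.*

*(b) At most $\delta K$ silent pairs $(uv,r)$ have $(u,r)\in S$.*

*(c) At most $\delta K$ false anchors have both ends calm and in $S$.*

*In particular, at most $C\delta K$ unreliable anchors have both ends in $S$.*

*Proof.* Fix $S$. We show that each statement fails with probability at most $C^Ke^{-cm\delta K}$.

(a) Thicken $S$ by three cells in each time direction to obtain $S^+$, with $|S^+|\le7K$. Then $R(S)\le8\sum_{S^+}\beta$. By (A2), $\mathbb E\,e^{cm\beta/2}\le2$, and Markov's inequality gives the bound.

(b) Condition on the clocks and take a central pair $(i,j)$. For $k=10,20,\dots$ up to $M-10$, let $F_k$ be the event that:

- the qubit $uv$ flips exactly once in block $(u,i+k)$;
- no other fault touches that block or any block $(v,j+k')$ with $|k'-k|\le2$.

By (A1), the flip lies in one of those five blocks of $v$, so $F_k$ makes $k$ count towards a lock. The events $F_k$ are independent and each has probability at least $\rho/2$. Their expected number is at least $m/24$. A Chernoff bound gives $\Pr(\text{silent})\le e^{-cm}$.

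Silence depends only on faults during $I_r$ that touch $u$ or $v$. Any $\delta K$ of the at most $4K$ relevant pairs therefore include $\delta K/C$ that depend on disjoint sets of faults. A union bound over subsets gives $2^{4K}e^{-cm\delta K}$.

(c) Condition on the clocks, put $f=\lceil\delta K\rceil$, and suppose there are $f$ such anchors. The anchors of each qubit increase in both coordinates. The collection is thus determined by its first coordinates and its second coordinates, each labelled by qubit. This leaves at most $\binom{CMK}{f}^2\le(CM/\delta)^{2f}$ possibilities. Fix one.

It defines at most $5Mf$ candidate pairs of blocks $(u,i+k),(v,j+k')$ with $|k-k'|\le2$. The windows of one qubit are disjoint, so each block lies in at most 20 candidate pairs. The two blocks in a pair are disjoint in time, by (A1) and because the anchor is false. Hence no fault touches both.

If all $f$ anchors are locks, then in at least $mf/50$ candidate pairs both blocks are touched by faults. Each fault serves at most 40 pairs. We can therefore greedily select $N=\lceil mf/4000\rceil$ pairs served by $2N$ distinct faults.

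The expected number of faults touching one of these blocks is at most $7\rho$. By independence, the expected number of such selections is at most
$$\frac{(5Mf\cdot49\rho^2)^N}{N!}\le(C\rho)^N .$$
Since $m\gg\ln(1/p)$, multiplying by $(CM/\delta)^{2f}$ leaves at most $e^{-cmf}$.

There are at most $2L^2T\,C^K$ choices of $S$ with $K$ cells. Summing over $K\ge L$ and using $m\delta\gg\ln(1/p)$ proves the lemma. The last sentence follows from (a) and (c). ∎

### 2. Misaligned stretches are short

For a qubit $uv$, the times $h_u(i)$ of its true anchors cut $(0,H]$ into *segments*. A segment $\sigma$ *owns* the true anchor at which it starts and the false anchors before the next true one.

The *hull* of $\sigma$ is the set of cells of $u$ and $v$ that come within time 5 of the closure of $\sigma$. It is connected. Since anchors increase in both coordinates, it contains both ends of every anchor owned by $\sigma$.

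Define $b(\sigma)$ as the sum of two counts:

- the unreliable anchors that $\sigma$ owns;
- the indices $r$ with $I_r\subset\sigma$ for which $(u,r)$ or $(v,r)$ is irregular, or $(uv,r)$ is silent.

Call $\sigma$ *clean* if $b(\sigma)=0$.

**Lemma 3.** *A segment contains at most $b(\sigma)$ of the intervals $I_r$. Hence its hull has at most $2b(\sigma)+8$ cells, and a clean segment has length at most $8M$.*

*Proof.* Consider the intervals $I_r\subset\sigma$ that are not counted in $b(\sigma)$. Their central pairs are locks. By regularity, these locks are at least $M$ apart in both coordinates, both from each other and from the true anchors bounding $\sigma$.

They could therefore replace the false anchors owned by $\sigma$ in the sequence of Step 2. That sequence is longest, so they are no more numerous than those false anchors. This proves the first claim. The hull involves at most four further values of $r$, and any interval longer than $8M$ contains some $I_r$. ∎

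### 3. Representing the error

We build a set $E$ for Lemma 1 as a sum modulo 2, with one term for each fault.

A wrong kept outcome contributes its vertical edge.

Next take a flip of $uv$ in a segment that starts at the anchor $(i,j)$. Suppose the flip touches $(u,i')$ and $(v,j')$.

- If the segment is clean, Lemma 3 and regularity give $0<i'-i\le9M$ and $|(j'-j)-(i'-i)|\le6$. The two blocks are then joined by a horizontal edge, which we use. They overlap for a time at most 2.
- Otherwise, walk from $(u,i')$ through consecutive hubs to $(u,i+1)$. Cross to $(v,j+1)$, and continue through consecutive hubs to $(v,j')$. We call these the *repair edges* of the segment. Every hub used has a block whose closure meets the hull.

The set $E$ has the observed boundary and projects to the accumulated flips.

Call an edge *faulty* if it is vertical with a wrong outcome, or if it is horizontal and its qubit flips during an overlap of its blocks of length at most 2. Every edge of $E$ is faulty or is a repair edge. Given the clocks, distinct pairs of blocks are faulty independently, each with probability at most $2\rho$.

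### 4. The cycle produced by a failure

Suppose the conclusions of Lemma 2 hold and the decoder fails. Take $\Gamma$ from Lemma 1. Let it have $x$ edges of weight 1 and $y$ hub edges, and put $n=x+y\ge L$. For each horizontal edge of $\Gamma$, fix an anchor that produces it.

The *span* of a block $(v,i)$ consists of the cells of $v$ meeting $[h_v(i-10M),h_v(i+10M)]$, with negative indices replaced by 0. The span of a hub is that of its first block. A regular cell contains at least $3M$ of the times $h_v(\cdot)$, so a span contains at most nine regular cells.

Let $\Sigma$ be the set of unclean segments that have a repair edge in $\Gamma$ or own a false anchor used by $\Gamma$. Let $S$ be the union of the spans of the vertices of $\Gamma$ and the hulls of the segments in $\Sigma$.

The set $S$ is connected, for three reasons.

- Consecutive vertices of $\Gamma$ on the same check have overlapping spans.
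- The spans at the two ends of a horizontal edge contain the ends of its anchor. These cells are adjacent if the anchor is true, and lie in a common hull if it is false.
- Each hull shares a cell with the span of a vertex of $\Gamma$.

Also $K=|S|\ge L$, so Lemma 2 applies. Each anchor, and each pair $(uv,r)$, is counted in $b(\sigma)$ for at most one segment. Hence
$$|\Sigma|\le\sum_{\sigma\in\Sigma}b(\sigma)\le C\delta K .$$
By Lemma 3, the hulls contain at most $C\delta K$ cells in total. It follows that $K\le9n+R(S)+C\delta K$, and so $K\le10n$.

A cell meets the blocks of at most $C(1+\beta)$ hubs. By Lemma 2(a), at most $C\delta K$ hubs meet the hulls. The simple cycle $\Gamma$ has at most two edges at each hub, and each segment has only one horizontal repair edge. The repair edges in $\Gamma$ thus have total weight at most $C\delta n$. Since $w(\Gamma\cap E)\ge(x+4y)/2$,
$$\Gamma\text{ has at least }\ \tfrac{x}{2}+2y-C\delta n\ \text{ faulty edges.}\tag{A3}$$

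### 5. Counting

The decoding graph depends on the faults. We therefore count cycles in a larger family determined by the clocks alone.

Condition on the clocks. Let $G_0$ contain:

- all vertical edges and hub edges;
- the horizontal edges produced by the anchors $(0,0)$;
- an edge between any two blocks of neighbouring checks whose starting times lie in regular cells and differ by at most 12.

By (A1), $G_0$ contains every edge produced by a reliable anchor. Each of its vertices has at most $C$ edges of weight 1.

The cycle $\Gamma$ can now be specified in four stages.

1. Choose one of its blocks, in at most $\sum_vn_v$ ways.
2. Choose a connected set $S$ of at most $10n$ cells that contains the start of this block and has $R(S)\le10\delta n$. There are at most $C^n$ choices.
3. List the unreliable anchors, other than $(0,0)$, with both ends in $S$. There are at most $C\delta n$ of them, and $S$ contains at most $CMn$ of the times $h_v(i)$. As in Lemma 2(c), the number of lists is at most $(CM/\delta)^{C\delta n}\le2^n$.
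4. Add the edges of the listed anchors to $G_0$ and trace the cycle. The listed anchors of one qubit are $M$ apart, so each vertex still has at most $C$ edges of weight 1. It has at most $M+2$ hub edges. There are thus at most $C^nM^y$ cycles for given $x$ and $y$.

A fixed cycle satisfies (A3) with probability at most $2^n(2\rho)^{x/2+2y-C\delta n}$. By Eq. (1), $M\rho^2\le\rho^{1/2}$ and $\rho^{-C\delta}\le2$. The total contribution for given $n$ is therefore at most $(C\rho^{1/2})^n\sum_vn_v$.

Finally, $\mathbb E\sum_vn_v\le2L^2T$. Averaging over the clocks and adding the exceptional probability of Lemma 2 gives
$$P_{\rm fail}\le L^2Tp^L+2L^2T\sum_{n\ge L}\big(Cp^{1/4-\gamma/2}\big)^n\le L^2T\,p^{(1/4-\gamma)L}.\qquad∎$$

## Appendix B: Proof of Theorem 2

We return to the original time unit and set $\omega_e=1$ on vertical edges. Given the measurement times, the edges of the contracted graph are in error independently. A Chernoff bound shows that a fixed cycle satisfies the inequality of Lemma 1 with probability at most
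$$\prod_e2\sqrt{p_e(1-p_e)}=\prod_e\sqrt{1-e^{-4\lambda\omega_e}}\le\prod_e\min\big(1,2\sqrt{\lambda\omega_e}\big).$$
Deleting one edge of the cycle leaves a self-avoiding path that determines it. Hence
$$P_{\rm fail}\le\sum_{n\ge L-1}(2\sqrt\lambda)^nW_n,\qquad W_n=\mathbb E\sum_{\text{paths}}\prod_e\sqrt{\omega_e},$$
where the sum runs over self-avoiding paths with $n$ edges.

Extend the attempts to all real times and ignore the special outcomes at 0 and $T$. This only lengthens the first and last intervals of each check. We may therefore bound $W_n$ using paths in the extended graph whose first interval meets $(0,T)$.

Such a path is specified by the distinct starting points $(v_k,t_k)$, $0\le k\le n$, of its intervals. We use the multivariate Mecke formula [13]. It states that the expected sum over distinct points of a unit-rate Poisson process equals the integral, over $t_0,\dots,t_n$, of the expectation with those points inserted. For $s>0$ the same identity holds by independence, with $\int dt$ replaced by $s\sum_{t\in s\mathbb Z}$.

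After insertion, each interval ends at the next success or the next inserted point of its check. The stretches between inserted points are disjoint. The interval lengths are therefore bounded by independent waiting times $X_0,\dots,X_n$. These are exponential with mean 1 for $s=0$, and $s$ times a geometric variable of mean $1/s$ for $s>0$.

Replacing the lengths by the $X_k$ can only increase overlaps. An upward vertical step requires $0<t_{k+1}-t_k\le X_k$, and a downward one requires $0<t_k-t_{k+1}\le X_{k+1}$.

For lengths $x,y$, put $a=\min(x,y)$ and $b=\max(x,y)$. The square root of the overlap, integrated over the relative shift, equals
$$g(x,y)=\sqrt a\,(b+a/3).$$
For $s>0$ the corresponding sum is at most $g$, since it is the trapezoidal rule applied to a concave function. Integrating over all time differences gives
$$W_n\le L^2\,\mathbb E\Big[(T+X_0)\prod_{k=0}^{n-1}Q(X_k,X_{k+1})\Big],\qquad Q(x,y)=4g(x,y)+x+y .$$
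The operator with kernel $Q$ has norm at most $\mu=(\mathbb E\,Q(X_0,X_1)^2)^{1/2}$. Thus $W_n\le L^2\,\|T+X_0\|_2\,\mu^n$.

For $s=0$, the variables $a$ and $b-a$ are independent exponentials of rates 2 and 1. This gives
$$\mathbb E\,g^2=\tfrac43+\tfrac43+1=\tfrac{11}3,\qquad\mathbb E(X_0+X_1)^2=6,\qquad\mathbb EX_0^2=2 .$$

The same values are upper bounds for $s>0$. If $G$ is geometric with mean $1/s$, a sum of $G$ independent exponentials of mean $s$ is exponential with mean 1, and its conditional mean given $G$ is $sG$. Each of the three functions above is convex in each variable separately. For $g^2$, the two convex branches $x(y+x/3)^2$ and $y(x+y/3)^2$ have equal slopes at $x=y$. Jensen's inequality therefore applies.

Minkowski's inequality now gives $\mu\le4\sqrt{11/3}+\sqrt6<10.11$ and $\|T+X_0\|_2\le T+2$. Hence $2\mu\sqrt\lambda\le\sqrt{409\lambda}=\kappa$, and summing the geometric series proves the bound. At $p=0.24\%$ we have $\lambda<0.00241<1/409$. ∎
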